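# Unconditional convergence of BDF2 and other dissipative two-step schemes for conservation laws with a uniformly convex flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-step time discretizations of a one-dimensional scalar conservation law with uniformly convex flux, combined with a monotone flux splitting in space. For BDF2, and for every second-order A-stable two-step one-leg method with nonzero dissipation, we prove that the numerical solution is uniformly bounded and converges to the entropy solution. No condition links the time step $\tau$ to the mesh width $h$, and no limiter or extra viscosity is used. For bounded data, the local $L^2$ error at positive times is $O((\tau+h)^{1/2}|\log(\tau+h)|)$. Two examples show that the exponent $1/2$ is optimal and that BDF2 can converge to a wrong weak solution if the flux is not convex.

## 1 Introduction

Monotone schemes for scalar conservation laws are well understood. They satisfy a maximum principle, diminish the total variation and converge to the entropy solution with $L^1$ rate $1/2$ [6, 16]. With the backward Euler method this holds for every Courant number [21].

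The same theory is not available for higher order time stepping. Unconditional contractivity in arbitrary norms limits the order to one [23], and for the two-step backward differentiation formula (BDF2) the monotonicity threshold is half the forward Euler step [13]. In practice BDF2 is run far above this threshold, also for flows with shocks; see [22] for a recent example. Convergence through shocks has been proved for higher order implicit schemes with added shock-capturing terms [14, 18]. The recent result [24] treats damped semi-discrete schemes and assumes a uniform bound. For Hamilton–Jacobi–Bellman equations, the BDF2 error estimates in [5] require regularity of the solution. To our knowledge it has been open whether the unmodified BDF2 scheme stays bounded, or converges, at large Courant numbers once shocks have formed. We prove both for uniformly convex fluxes.

Consider
$$
u_t+f(u)_x=0,\quad t>0,\ x\in\mathbb R,\qquad u(0)=u_0\in L^\infty(\mathbb R). \tag{1.1}
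$$
Let $t_n=n\tau$, $x_j=jh$ and $\eta=\tau+h$. Fix $b>-\frac12$ and $\beta>0$. For a sequence $(a^n)$ put
$$
\nabla a^n=a^n-a^{n-1},\qquad \bar a=a+b\nabla a,\qquad \hat a=\bar a-\tfrac12\nabla\bar a+\beta\nabla^2a .
$$
Given starting values $u^0,u^1$, the scheme is
$$
\nabla\bar u_j^n+\frac\tau h\big(F_j^n-F_{j-1}^n\big)=0,\qquad F_j^n=F(\hat u_j^n,\hat u_{j+1}^n),\qquad n\ge2,\ j\in\mathbb Z, \tag{1.2}
$$
where $F(p,p')=f^+(p)+f^-(p')$ is a monotone flux such as that of Engquist and Osher. For $(b,\beta)=(\frac12,\frac14)$ we have $\hat u=u$, and (1.2) is the *BDF2 scheme*
$$
\tfrac32u_j^n-2u_j^{n-1}+\tfrac12u_j^{n-2}+\frac\tau h\big(F(u_j^n,u_{j+1}^n)-F(u_{j-1}^n,u_j^n)\big)=0 .
$$
The family (1.2) contains all second-order A-stable two-step one-leg methods, apart from the limiting cases $b=-\frac12$ and $\beta=0$, which have no dissipation (see [8] and [15, Appendix A]). In particular it contains the dissipative methods of Dahlquist, Liniger and Nevanlinna [9].

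We prove that $\sup_{n,j}|u^n_j|$ is bounded independently of $\tau$ and $h$, and that for every bounded interval $I$
$$
\|u^n-u(t_n)\|_{L^2(I)}\le C\Big(1+\frac{|I|}{t_n}\Big)^{1/2}\eta^{1/2}\log\Big(2+\frac{t_n}\eta\Big). \tag{1.3}
$$
Theorems 5.3 and 5.5 give the precise statements. Up to the logarithm, the resulting local $L^1$ rate is that of monotone schemes.

Two elementary facts underlie the proof. The first is the G-stability identity
$$
\hat a\,\nabla\bar a=\nabla H(a)+\gamma(\nabla^2a)^2,\qquad H(a)=\tfrac12\bar a^2+\tfrac\beta2(\nabla a)^2,\qquad \gamma=\beta\big(b+\tfrac12\big), \tag{1.4}
$$
see [8, 9], and [11] for BDF2. It gives the scheme one entropy inequality. The second is easiest to state for Burgers' equation. If $w_x=-z$, $w_t=z^2/2$ and $(z^2/2)_t+(z^3/3)_x\le0$, then formally
$$
\frac{d}{dt}\int e^w\,\frac{z^2}2\,dx\le-\frac1{12}\int e^wz^4\,dx . \tag{1.5}
$$
That one entropy suffices for convex fluxes is due to Panov [19]. Testing it with a function of the primitive, which produces the quartic term, is the idea of De Lellis, Otto and Westdickenberg [10]; a quantitative version is in [17]. These results concern exact weak solutions.

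In the discrete version of (1.5), the quartic term competes with cubic errors that contain first differences in time, whereas (1.4) controls only second differences. We split these errors into a telescoping part and a part that the dissipation absorbs. Such a splitting is used in [1] for the noise terms of a stochastic BDF2 scheme. The outcome is an approximate comparison principle. Iterating it over dyadic time scales, as in large-scale regularity theory [2, 3], gives the uniform bound.

Section 2 collects assumptions and preliminaries, and Section 3 shows that the scheme is well defined. Section 4 contains the weighted stability and consistency estimates. Boundedness and convergence are proved in Section 5, and Section 6 gives the two examples.

## 2 Setting and preliminaries

### 2.1 Notation

We identify $(a_j^n)_j$ with the function $a^n$ that equals $a^n_j$ on $(x_{j-1},x_j]$. The supremum norm is $\|\cdot\|$, and $\mathrm{TV}$ is the total variation. Omitted indices refer to the current cell and time level. Unless stated otherwise, the constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $b$, $\beta$ and the number $\kappa$ below.

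### 2.2 Setting

**Assumption 2.1.** The flux $f\in C^2(\mathbb R)$ satisfies $1\le f''\le\kappa$ and $f(0)=f'(0)=0$. Moreover $f=f^++f^-$, where $f^\pm\in C^1(\mathbb R)$ are convex, $f^\pm(0)=0$, $f^+$ is nondecreasing and $f^-$ is nonincreasing. We set $\alpha=(f^+)'(0)=-(f^-)'(0)$.

This assumption holds in Sections 2–5. Any flux whose second derivative lies between two positive constants can be normalized in this way by shifting $u$ and rescaling time. The Engquist–Osher flux $f^+(p)=f(\max(p,0))$, $f^-(p)=f(\min(p,0))$ has $\alpha=0$. The choice $(f^\pm)'=\frac12(f'\pm\max(|f'|,2\alpha))$ gives a Lax–Friedrichs flux in the range $|f'|\le2\alpha$.

The functions $(f^\pm)'$ are nondecreasing and their sum is $f'$. Hence both are $\kappa$-Lipschitz. Convexity also gives $f^\pm(p)\ge-\alpha|p|$.

### 2.3 Preliminaries

Let $f^*$ be the Legendre transform of $f$. For Lipschitz $A$, the Hopf–Lax formula
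$$
S_tA(x)=\min_y\Big\{A(y)+tf^*\Big(\frac{x-y}t\Big)\Big\}
$$
defines a semigroup that is nonexpansive for $\|\cdot\|$ and does not increase Lipschitz constants. The function $p(t)=(S_tA)_x$ is the entropy solution with datum $A'$. It satisfies Oleinik's inequality
$$
f'(p(t,y'))-f'(p(t,y))\le (y'-y)/t\qquad(y<y'), \tag{2.1}
$$
so that $(S_tA)_{xx}\le1/t$. See [7, Chapter 11] for these facts.

We also use
$$
\Gamma(s,x)=S_s(2|\cdot|)(x)=\max_{|p|\le2}\,\big(px-sf(p)\big).
$$
Its derivative $\Gamma_x$ is the truncation of $(f')^{-1}(x/s)$ to $[-2,2]$. Thus $|\Gamma_{xx}|\le1/s$, $\Gamma(s,0)=0$ and $\Gamma(s,x)\ge2|x|-Cs$. If $A$ is 1-Lipschitz, then $A=\min_y(A(y)+2|\cdot-y|)$, and therefore
$$
S_sA(x)=\min_y\,\big\{A(y)+\Gamma(s,x-y)\big\}. \tag{2.2}
$$

Gronwall's lemma is used in the following form. If $0\le X_k\le A+\sum_{l=m+1}^k\theta_lX_l$ for all $k>m$, with $0\le\theta_l\le\frac12$, then $X_k\le A\exp(2\sum_{l=m+1}^k\theta_l)$.

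**Lemma 2.2.** *Let $(a^n)$ be a real sequence.*

*(i) $H(a)^n$ is a positive definite quadratic form in $(a^n,a^{n-1})$, and (1.4) holds.*

*(ii) There is a cubic form $P(a)^n$ in $(a^n,a^{n-1})$ such that*
$$
\big|\hat a^nH(a)^{n-1}-\tfrac12\bar a^n(\hat a^n)^2-\nabla P(a)^n\big|\le C|\nabla^2a^n|\max_{0\le i\le2}|a^{n-i}|^2 .
$$

*(iii) There is $\lambda\in(0,1)$, depending only on $b$ and $\beta$, such that for $n>m$*
$$
|a^n|\le C\lambda^{n-m}\big(|a^m|+|a^{m-1}|\big)+C\sum_{k=m+1}^n\lambda^{n-k}|\hat a^k| .
$$

*Proof.* Write $d=\nabla a$ and $e=\nabla^2a$.

(i) The pair $(\bar a,d)$ determines $(a^n,a^{n-1})$, so $H$ is positive definite. The identity follows from $(\bar a-\frac12\nabla\bar a)\nabla\bar a=\frac12\nabla(\bar a^2)$ and $e\nabla\bar a=e(d+be)=\frac12\nabla(d^2)+(b+\frac12)e^2$.

(ii) The expression $\hat a^nH(a)^{n-1}-\frac12\bar a^n(\hat a^n)^2$ is a cubic form in $(a,d,e)$ that vanishes for $d=e=0$. Modulo multiples of $e$ it is thus a combination of $a^2d$, $ad^2$ and $d^3$. Modulo multiples of $e$ we also have
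$$
\nabla(a^3)=3a^2d-3ad^2+d^3,\qquad\nabla(a^2d)=2ad^2-d^3,\qquad\nabla(ad^2)=d^3,
$$
and these three forms span the same space.

(iii) The coefficient of $a^n$ in $\hat a^n$ is $\frac12(1+b)+\beta>0$. Suppose that $a^n=\zeta^n$, with $\zeta\in\mathbb C\setminus\{0\}$, solves $\hat a=0$. Then $\zeta\ne1$. Applying (1.4) to the real and imaginary parts and adding gives $|\zeta|<1$. Variation of constants yields the claim. ∎

## 3 A well-posedness result for the scheme

**Lemma 3.1.** *For $\Lambda>0$ and bounded $(y_j)$, the system*
$$
p_j+\Lambda\big(F(p_j,p_{j+1})-F(p_{j-1},p_j)\big)=y_j,\qquad j\in\mathbb Z,
$$
*has exactly one bounded solution, and $\|p\|\le\|y\|$.*

*Proof.* Fix $Y\ge\|y\|$ and put $(\mathcal Tp)_j=p_j-\frac\Lambda\theta(F(p_j,p_{j+1})-F(p_{j-1},p_j))$. Let $\theta$ be large. For $p,p'$ in the ball $\|p\|\le Y$, the difference $\mathcal Tp-\mathcal Tp'$ is obtained from $p-p'$ by a nonnegative tridiagonal matrix with column sums one. Since $\mathcal T$ fixes constants, it maps the ball into itself. It has Lipschitz constant at most $e^{\varsigma}$ in the norm $\sum_je^{-\varsigma|j|}|p_j|$.

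The system reads $p=(y+\theta\mathcal Tp)/(1+\theta)$, and for small $\varsigma>0$ the right side is a contraction of the ball. As $Y\ge\|y\|$ was arbitrary, the lemma follows. ∎

Each step of (1.2) is such a system for $\hat u^n$. Hence, for bounded $u^0,u^1$ and all $\tau,h>0$, the scheme has exactly one solution for which every $u^n$ is bounded.

Let $U^1$ be a primitive of $\bar u^1$. For $n\ge2$ let $U^n$ be the continuous piecewise linear function with nodal values $U_j^n=U_j^{n-1}-\tau F_j^n$. By (1.2),
$$
U_j^n-U_{j-1}^n=h\bar u_j^n,\qquad\nabla U_j^n=-\tau F_j^n. \tag{3.1}
$$
For $M,\varepsilon>0$, the scheme, the semigroup and Assumption 2.1 are invariant under the scaling
$$
(u,\,U,\,x,\,t,\,f^\pm)\ \mapsto\ \Big(\frac uM,\ \frac U\varepsilon,\ \frac{Mx}\varepsilon,\ \frac{M^2t}\varepsilon,\ \frac{f^\pm(M\,\cdot)}{M^2}\Big). \tag{3.2}
$$
This scaling preserves $\kappa$, replaces $\alpha$ by $\alpha/M$, and replaces $\eta$ by $(M^2\tau+Mh)/\varepsilon$. Up to any fixed level $N$ we can therefore arrange that
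$$
\|u^n\|\le1\ \ (0\le n\le N),\qquad\|\bar u^n\|\le1\ \ (1\le n\le N),\qquad\alpha\le1,\qquad\eta\le\delta. \tag{N}
$$
Here $\delta\in(0,\frac14]$ is a small constant that depends only on $\kappa,b,\beta$. It will be decreased finitely many times.

## 4 Weighted estimates

Throughout this section we assume (N) and fix $1\le m<n\le N$.

### 4.1 Basic properties

Let $\varphi_j^k$, $m-1\le k\le n$, be a grid function such that $v_j=(\varphi_j-\varphi_{j-1})/h$ satisfies $|v|\le2$. Its *residual* is
$$
R_j^k=\tau^{-1}\nabla\bar\varphi_j^k+F(\hat v_j^k,\hat v_{j+1}^k),\qquad m<k\le n.
$$
The *stencil* of $(k,j)$ consists of the points $(l,i)$ with $k-2\le l\le k$ and $|i-j|\le1$. Let $\mu_j^k,\nu_j^k\le K$ be numbers with the following properties:

- $\mu_j^k$ bounds $|R_j^k|$ and all quotients $|v_i^l-v_{i-1}^l|/h$ and $|\nabla v_i^l|/\tau$ formed within the stencil;
- $|R_j^k-R_{j-1}^k|\le h\nu_j^k$.

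In Sections 4.1 and 4.2 the constants, including $\delta$, may depend on $K$. Theorem 4.5 will fix $K$ in terms of $\kappa,b,\beta$.

Put $z=u-v$, $d=\nabla z$, $e=\nabla^2z$ and $H=H(z)$. Let $Z_j^k\le3$ be the maximum of $|z|$ over the stencil. Define
$$
g_j^\pm(\xi)=f^\pm(\hat v_j+\xi)-f^\pm(\hat v_j),\qquad q_j^\pm(\xi)=\int_0^\xi\xi'\,(g_j^\pm)'(\xi')\,d\xi',
$$
$$
g=g^++g^-,\qquad q=q^++q^-,\qquad G_j=g_j^+(\hat z_j)+g_{j+1}^-(\hat z_{j+1})=O(Z).
$$
Since $(f^\pm)'$ is Lipschitz, for $|i-j|=1$ we have
$$
g_i^\pm(\xi)=g_j^\pm(\xi)+O(h\mu|\xi|),\qquad q_i^\pm(\xi)=q_j^\pm(\xi)+O(h\mu\xi^2). \tag{4.1}
$$
By (3.1), the function $w=\bar\varphi-U$ satisfies
$$
w_j-w_{j-1}=-h\bar z_j,\qquad\nabla w_j=\tau(G_j+R_j). \tag{4.2}
$$

Fix $\sigma\in\{1,-1\}$, set $\chi=e^{\sigma w}$, and assume $\sum_j\chi_j^m<\infty$. By (4.2), neighbouring weights have ratio $e^{O(h)}$ in space and $e^{O(\tau)}$ in time. In particular, all sums below converge. We write
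$$
\langle A\rangle_k=h\sum_j\chi_j^kA_j^k,\qquad[A]=\tau\sum_{k=m+1}^n\langle A\rangle_k,\qquad\mathcal M_k=\langle1\rangle_k,\qquad\mathcal E_k=\langle H\rangle_k\le C\mathcal M_k .
$$

**Lemma 4.1.** *For bounded grid functions $A$ and for $r\in\{2,4\}$,*
$$
\chi_j-\chi_{j-1}=-\sigma h\chi_j\big(\bar z_j+O(hZ^2)\big), \tag{4.3}
$$
$$
\nabla\chi_j=\sigma\tau\chi_j\big(G_j+O(\mu+\tau Z^2)\big), \tag{4.4}
$$
$$
[\nabla A]=\tau\big(\langle A\rangle_n-\langle A\rangle_m\big)+O\big(\tau\big[\,|A^{k-1}|(Z+\mu)\big]\big), \tag{4.5}
$$
$$
[Z^r]\le C\big([\hat z^r]+\tau\mathcal E_m\big). \tag{4.6}
$$

*Proof.* Expanding the exponential and using (4.2) gives (4.3) and (4.4). Summation by parts in time and (4.4) give (4.5).

By Lemma 2.2(iii), Hölder's inequality and the boundedness of $z$,
$$
|z_j^k|^r\le C\lambda^{k-m}H_j^m+C\sum_{l=m+1}^k\lambda^{k-l}|\hat z_j^l|^r .
$$
Moreover $\chi_j^k\le e^{C\tau(k-l)}\chi_j^l$, and $\lambda e^{C\delta}<1$ for small $\delta$. Summing the geometric series and comparing neighbouring weights proves (4.6). ∎

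Next we derive a cell entropy inequality. Set
$$
D_j^+=g_j^+(\hat z_j)-g_j^+(\hat z_{j-1}),\qquad D_j^-=g_j^-(\hat z_{j+1})-g_j^-(\hat z_j),\qquad D=|D^+|+|D^-|,
$$
and define $J_j^\pm$ in the same way with $q_j^\pm$ in place of $g_j^\pm$. Since $g^\pm_j$ is monotone, $|J^\pm|\le CZD$.

**Lemma 4.2.** *For $m<k\le n$ and all $j$,*
$$
\nabla H+\gamma e^2+\frac\tau h\big(J^++J^-+cD^2\big)\le C\tau\big(\mu Z^2+\nu Z\big). \tag{4.7}
$$

*Proof.* By (4.2) and (4.1),
$$
\nabla\bar z_j=-\frac\tau h\big(G_j-G_{j-1}+R_j-R_{j-1}\big)=-\frac\tau h\big(D_j^++D_j^-\big)+O\big(\tau(\mu Z+\nu)\big).
$$
Multiply by $\hat z_j$ and use (1.4). Integration by parts gives
$$
\hat z_jD_j^+-J_j^+=\int_{\hat z_{j-1}}^{\hat z_j}\big(g_j^+(\xi)-g_j^+(\hat z_{j-1})\big)d\xi,\qquad
\hat z_jD_j^--J_j^-=\int_{\hat z_j}^{\hat z_{j+1}}\big(g_j^-(\xi)-g_j^-(\hat z_{j+1})\big)d\xi .
$$
On the range in question, $g_j^+$ is nondecreasing, $g_j^-$ is nonincreasing, and both are $C$-Lipschitz. Hence the integrals are at least $c(D_j^+)^2$ and $c(D_j^-)^2$, respectively. ∎

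### 4.2 Stability

Write
$$
g(\xi)=f'(\hat v)\xi+B(\xi),\qquad q(\xi)=\tfrac12f'(\hat v)\xi^2+Q(\xi).
$$
Then $\frac12\xi^2\le B(\xi)\le\frac\kappa2\xi^2$ and $Q(\xi)=O(|\xi|^3)$. An integration by parts yields
$$
\tfrac12\xi^2B(\xi)-\xi Q(\xi)=-\frac\xi2\int_0^\xi\xi'(\xi-\xi')f''(\hat v+\xi')\,d\xi'\le-\frac{\xi^4}{12}. \tag{4.8}
$$
We also put $a=f'(v)$. Then $f'(\hat v)=a+O(\mu)$, $\nabla a=O(\tau\mu)$ and $a_j-a_{j-1}=O(h\mu)$.

**Theorem 4.3.** *If $\sigma=-1$, then $\mathcal M_n\le C(\mathcal M_m+[\mu])$. If $\sigma=1$, then*
$$
\mathcal M_n\le C\big(\mathcal M_m+[\hat z^2]+[\mu]\big),\qquad[\hat z^2]\le C\big(\mathcal M_n+[\mu]\big).
$$

*Proof.* Shifting the index in the $g^-$ part of $G$ and using (4.3) gives $\langle G\rangle_k=\langle g(\hat z)+O(hZ^2)\rangle_k$. Summing (4.4) therefore yields
$$
\sigma(\mathcal M_n-\mathcal M_m)=[B(\hat z)]+[a\hat z]+O\big([\mu]+\eta[Z^2]\big).
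$$
We have $\hat z=\bar z+\nabla A$ with $A=\beta d-\frac12\bar z$. By (4.3) and summation by parts in $j$,
$$
[a\bar z]=O\big([\mu]+h[Z^2]\big).
$$
By (4.5) applied to $aA$,
$$
[a\nabla A]=O\big(\tau(\mathcal M_m+\mathcal M_n+[Z^2+\mu])\big).
$$
Together with (4.6) this shows
$$
\sigma(\mathcal M_n-\mathcal M_m)=[B(\hat z)]+O\big([\mu]+\eta(\mathcal M_m+\mathcal M_n+[\hat z^2])\big).
$$
For small $\delta$, all three claims follow from the bounds on $B$. ∎

The next theorem is the discrete counterpart of (1.5).

**Theorem 4.4.** *If $\sigma=1$, then*
$$
\mathcal E_n+[\hat z^4]\le C\big(\mathcal E_m+[\mu^2+\nu^{4/3}]\big).
$$

*Proof.* *Step 1: summing the cell inequality.* By (4.1), $G=g(\hat z)+O(D+\mu Z)$. Hence (4.4) gives
$$
\langle\nabla H\rangle_k=\mathcal E_k-\mathcal E_{k-1}-\tau\big\langle g(\hat z)H^{k-1}+O(Z^2D+\mu Z^2+\tau Z^4)\big\rangle_k .
$$
Also by (4.1), up to errors $O(h\mu Z^2)$,
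$$
J_j^+=q_j^+(\hat z_j)-q_{j-1}^+(\hat z_{j-1}),\qquad J_j^-=q_{j+1}^-(\hat z_{j+1})-q_j^-(\hat z_j).
$$
In $\sum_j\chi_jJ_j^+$ we replace $\chi_j$ by $\chi_{j-1}$, at the cost of $O(\langle Z^2D\rangle_k)$. Summation by parts and (4.3) then give
$$
h^{-1}\langle J^++J^-\rangle_k=\big\langle\bar z\,q(\hat z)+O(Z^2D+\mu Z^2+hZ^4)\big\rangle_k .
$$
We insert both formulas into the weighted sum of (4.7) and use $CZ^2D\le\frac chD^2+C'hZ^4$. This yields
$$
\mathcal E_n-\mathcal E_m+\frac\gamma\tau[e^2]\le\big[g(\hat z)H^{k-1}-\bar z\,q(\hat z)\big]+C\big[\eta Z^4+\mu Z^2+\nu Z\big]. \tag{4.9}
$$

*Step 2: the main term.* Split $g$ and $q$ as above. The terms with the factor $f'(\hat v)$ are covered by Lemma 2.2(ii). For the remaining terms we use
$$
H^{k-1}=\tfrac12\hat z^2+O\big(Z(|d|+|e|)\big),\qquad\bar z=\hat z+O(|d|+|e|),
$$
and (4.8). With $P=P(z)$ we obtain
$$
g(\hat z)H^{k-1}-\bar z\,q(\hat z)\le a\nabla P-\tfrac1{12}\hat z^4+C\big(Z^3|d|+Z^2|e|+\mu Z^2\big). \tag{4.10}
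$$
Put $X=\mathcal E_m+\mathcal E_n+[Z^4+\mu Z^2]$. Since $|P|\le CH$ and $P^{k-1}=O(Z^3)$, (4.5) applied to $aP$ shows that
$$
[a\nabla P]=O(\tau X).
$$
To control first differences, note that $d^4=\nabla(zd^3)-z^{k-1}\nabla(d^3)$ and $\nabla(d^3)=O(Z^2|e|)$. Another application of (4.5) gives
$$
[d^4]\le C\big[Z^2|e|\big]+C\tau X .
$$

*Step 3: absorption.* Let $\theta\in(0,1)$. We have $Z^3|d|\le\theta Z^4+\theta^{-3}d^4$. So (4.9), (4.10) and the last two estimates imply
$$
\mathcal E_n+\frac\gamma\tau[e^2]+\frac{[\hat z^4]}{12}\le\mathcal E_m+C_\theta\tau(\mathcal E_m+\mathcal E_n)+(C\theta+C_\theta\eta)[Z^4]+C_\theta\big[Z^2|e|+\mu Z^2+\nu Z\big].
$$
By Young's inequality,
$$
C_\theta Z^2|e|\le\frac\gamma\tau e^2+C_\theta'\tau Z^4,\qquad C_\theta(\mu Z^2+\nu Z)\le\theta Z^4+C_\theta'(\mu^2+\nu^{4/3}).
$$
Finally we bound $[Z^4]$ by (4.6), and choose first $\theta$ and then $\delta$ small. ∎

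### 4.3 Consistency

We obtain $\varphi$ from exact solutions of the Hamilton–Jacobi equation. Let $t_*\in\{t_{m-1},t_n\}$. A *profile with singular time $t_*$* is a Lipschitz function $\psi$ on $[t_{m-1},t_n]\times\mathbb R$ such that, almost everywhere, $\psi_t+f(\psi_x)=0$ and $p=\psi_x$ satisfies
$$
|p|\le2,\qquad|p_x|\le|t-t_*|^{-1}.
$$
For $t\neq t_*$, the function $p$ is then a locally Lipschitz solution of (1.1), so it is constant along straight characteristics. We put $s_k=1+|t_k-t_*|$.

**Theorem 4.5.** *For every profile there are $\varphi,\mu,\nu$ as in Section 4.1, with $K=C$, such that*
$$
|\bar\varphi_j^k-\psi(t_k,x_j)|\le C,\qquad\mu\le\frac C{s_k},\qquad\mu^2+\nu^{4/3}\le\frac{C\mu}{s_k},\qquad h\sum_j\mu_j^k\le C\sup_t\mathrm{TV}(p(t)).
$$
*Moreover, $v_j^k$ is an average of $p(t_k,\cdot)$ over points within distance $\sqrt{s_k}+h$ of $x_j$.*

*Proof.* Let $\Omega$ be a smooth even probability density supported in $[-1,1]$. Put $\rho(t)=(1+|t-t_*|)^{1/2}$ and
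$$
\Phi(t,x)=\int\Omega(\xi)\psi(t,x+\rho\xi)\,d\xi,\qquad\varphi_j^k=\Phi(t_k,x_j).
$$
The last assertion and the bound $|v|\le2$ are immediate. Let $\omega(t,x)$ be the oscillation of $p(t,\cdot)$ on $[x-\rho,x+\rho]$. Then $\omega\le C/\rho$, so $|\Phi-\psi|\le C\rho\omega\le C$. As $\Phi_t$ is bounded, the first estimate follows.

*Derivatives.* We have $\Phi_x=\int\Omega_\rho\,p\,d\xi$ with $\Omega_\rho=\rho^{-1}\Omega((\xi-x)/\rho)$. Every derivative of $\Omega_\rho$ of order $i\in\{1,2\}$ in $(t,x,\xi)$ has integral zero in $\xi$ and $L^1$ norm $O(\rho^{-i})$. Time derivatives that fall on $p$ can be moved to the kernel, because $p_t=-f(p)_x$ and $f(p)_t=-f_2(p)_x$ with $f_2'=(f')^2$. Therefore
$$
|\partial_{t,x}^i\Phi_x|\le C\omega\rho^{-i},\qquad i=1,2. \tag{4.11}
$$

*The continuous residual.* We compute
$$
\mathcal R:=\Phi_t+f(\Phi_x)=\Big(f(\Phi_x)-\int\Omega_\rho f(p)\,d\xi\Big)+\rho'\int\xi\,\Omega(\xi)p(t,x+\rho\xi)\,d\xi .
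$$
The bracket is $O(\omega^2)$. Its $x$-derivative is $\int\partial_x\Omega_\rho\,(f'(\Phi_x)p-f(p))\,d\xi$. This is $O(\omega^2/\rho)$, since $f'(\Phi_x)p-f(p)$ varies by $O(\omega^2)$ on the support of the kernel. The last term of $\mathcal R$ is $O(\omega/\rho)$, and its $x$-derivative is $O(\omega/\rho^2)$. Hence
$$
|\mathcal R|\le C\omega/\rho,\qquad|\mathcal R_x|\le C\omega/\rho^2. \tag{4.12}
$$

*The discrete residual.* For $m<k\le n$ we have $t_{k-1}\ne t_*$. Let $\omega_j^k$ be the oscillation of $p(t_{k-1},\cdot)$ on the interval of radius $C_0\sqrt{s_k}$ about $x_j$, where $C_0$ is a large constant. Define
$$
\mu_j^k=C_0\,\omega_j^k/\sqrt{s_k},\qquad\nu_j^k=\mu_j^k/\sqrt{s_k}.
$$
We have $\omega_j^k\le C/\sqrt{s_k}$ and $h\sum_j\omega_j^k\le C\sqrt{s_k}\,\mathrm{TV}(p(t_{k-1}))$. These give the three stated bounds on $\mu$ and $\nu$.

It remains to check the properties required in Section 4.1. Consider the box $t_{k-2}<t<t_k$, $|x-x_j|\le2h$. In it, $\rho$ is comparable to $\sqrt{s_k}$. Also $\omega\le\omega_j^k$ there, because $p$ is constant along characteristics of bounded speed. So (4.11) bounds the difference quotients of $v$ by $\mu$.

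Extend $R_j^k$ to a function $R(x)$ on $[x_{j-1},x_j]$ by translating the grid. It has the form
$$
R=\mathcal A_0\Phi_t+f^+(\mathcal A_1\Phi_x)+f^-(\mathcal A_2\Phi_x).
$$
Each $\mathcal A_i$ is a translation invariant signed average over the closed box, with total weight one and total variation $O(1)$. Evaluating at any one point of the box and using (4.11), we find
$$
R=\mathcal R+O\big(\omega_j^k/\sqrt{s_k}\big),\qquad R'=\Phi_{xt}+f'(\Phi_x)\Phi_{xx}+O\big(\omega_j^k/s_k\big)=\mathcal R_x+O\big(\omega_j^k/s_k\big).
$$
With (4.12) and $C_0$ large, this gives $|R_j|\le\mu_j$ and $|R_j-R_{j-1}|\le h\nu_j$. ∎

## 5 Boundedness and convergence

### 5.1 An approximate comparison principle

**Theorem 5.1.** *Assume (N). Then for $1\le m\le n\le N$ and $T=t_n-t_m$,*
$$
\|U^n-S_TU^m\|\le C\log(2+T).
$$

*Proof.* Let $m<n$ and $y\in\mathbb R$. In both parts we apply Theorem 4.5 to a profile $\psi$. Since $|w_j-w_{j-1}|\le Ch$, we have $\chi_j^n\le C\mathcal M_n$ for all $j$. Hence
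$$
\sigma\big(\psi(t_n,x)-U^n(x)\big)\le C+\log\mathcal M_n\qquad\text{for all }x. \tag{5.1}
$$

*Upper bound.* Take $\sigma=-1$, $t_*=t_{m-1}$ and
$$
\psi(t,x)=U^m(y)+\Gamma(t-t_*,x-y).
$$
As $U^m$ is 1-Lipschitz, $\chi_j^m\le Ce^{-|x_j-y|}$, so $\mathcal M_m\le C$. Theorem 4.3 gives
$$
\mathcal M_k\le C+C\tau\sum_{l=m+1}^k\mathcal M_l/s_l .
$$
By Gronwall's lemma, $\mathcal M_n\le C(2+T)^C$. Now (5.1) yields
$$
U^n(x)\le U^m(y)+\Gamma(T,x-y)+C\log(2+T).
$$
We minimize over $y$ and use (2.2).

*Lower bound.* Take $\sigma=1$, $t_*=t_n$ and
$$
\psi(t,x)=S_TU^m(y)-\Gamma(t_n-t,y-x).
$$
By (2.2) and the bounds on $\Gamma$,
$$
\psi(t_m,x)-U^m(x)\le\min(0,\ CT-|x-y|).
$$
So $\mathcal E_m+\mathcal M_m\le C(1+T)$.

Consider a block of levels $m'\le k\le n'$ with $s_{m'}\le4s_{n'}$, and put $\theta=1/s_{m'}$. On this block, $\mu\le C\theta$ and $\mu^2+\nu^{4/3}\le C\theta^2$, and the block has duration at most $1/\theta$. We combine Theorems 4.3 and 4.4, started at $m'$, with the inequality $\theta\hat z^2\le\hat z^4+\theta^2$. This gives
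$$
\mathcal E_k+\theta\mathcal M_k\le C(\mathcal E_{m'}+\theta\mathcal M_{m'})+C\theta^2\tau\sum_{l=m'+1}^k\mathcal M_l .
$$
By Gronwall's lemma, $\mathcal E_k+\mathcal M_k/s_k$ grows by at most a factor $C$ across the block. The levels from $m$ to $n$ are covered by at most $C\log(2+T)$ consecutive blocks. Hence $\mathcal M_n\le C(2+T)^C$. Then (5.1) at $x=y$ gives $S_TU^m(y)-U^n(y)\le C\log(2+T)$. ∎

### 5.2 A local $L^2$ estimate

The next result turns closeness of primitives into an $L^2$ estimate at a fixed time. The profile is a backward solution, which is regular for the reason exploited in [4].

**Theorem 5.2.** *Assume (N). Let $n\le N$, $8\le T\le t_n$ and $T^{-1/2}\le\ell\le1$. Let $A$ be $\ell$-Lipschitz and put $V(t)=S_{t-t_n+T}A$. Suppose that $\|U^k-V(t_k)\|\le1$ whenever $t_n-T/2\le t_k\le t_n$. Then for every bounded interval $I$,*
$$
\int_I|u^n-V_x(t_n)|^2\,dx\le C\,\Theta\log T,\qquad\Theta=\ell+\frac{|I|}T .
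$$

*Proof.* *Step 1: the profile.* Let $W$ be the continuous function that equals $V(t_n)$ on $I$, has slope $2\ell$ to the left of $I$, and has slope $-2\ell$ to the right of $I$. Then
$$
W\le V(t_n)-\ell\,\mathrm{dist}(\cdot,I).
$$
By (2.1), the map $y\mapsto y-Tf'(W'(y))$ is nondecreasing, and $\mathrm{TV}(W')\le C\Theta$.

Fill in the downward jumps of $W'$ to obtain a continuous curve of points $(y,p)$. Along it, $y$ and $\xi=y-Tf'(p)$ are both nondecreasing. For $0<s\le T/2$, the quantity
$$
x=y-sf'(p)=\Big(1-\frac sT\Big)y+\frac sT\,\xi
$$
maps the curve homeomorphically onto $\mathbb R$. Increments along the curve satisfy
$$
|\Delta p|\le|\Delta f'(p)|\le\frac{\Delta y+\Delta\xi}T\le\frac{\Delta x}s .
$$
Setting $p(t_n-s,x)=p$ thus defines a locally Lipschitz solution of the conservation law. It has total variation $\mathrm{TV}(W')$ at each time and tends to $W'$ almost everywhere as $s\to0$. Hence
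$$
\psi(t,x)=W(x)+\int_t^{t_n}f(p(t',x))\,dt'
$$
is a profile with singular time $t_n$. Here $t_{m-1}$ is the first grid time that is at least $t_n-T/2$.

Along characteristics, $\psi(t_n-s,x)=W(y)-sf^*((y-x)/s)$ and $|y-x|\le\kappa\ell T$. The Hopf–Lax formula for $V$ therefore gives
$$
\psi(t,x)\le V(t,x)-\ell\big(\mathrm{dist}(x,I)-\kappa\ell T\big)_+. \tag{5.2}
$$

*Step 2: the estimate.* Apply Theorem 4.5 and take $\sigma=1$. By (5.2) and the hypothesis on $U^k$, we have $\chi\le C$ and
$$
\mathcal M_k\le C\big(|I|+\ell T+\ell^{-1}\big)\le CT\Theta,\qquad\langle\mu\rangle_k\le C\Theta .
$$
Theorem 4.3 and (4.6) show that $\tau\sum_{k=m+1}^n\mathcal E_k\le C[Z^2]\le CT\Theta$. So $\mathcal E_{k_0}\le C\Theta$ for some $m<k_0<n$. Theorem 4.4, started at $k_0$, now yields
$$
\mathcal E_n\le C\Theta+C\Theta\,\tau\sum_{k=k_0+1}^ns_k^{-1}\le C\Theta\log T .
$$
On the cells that meet $I$ we have $\chi^n\ge c$. Hence $\int_I|u^n-v^n|^2\le C\mathcal E_n$.

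Finally, $v_j^n$ is an average of $W'$ over points within distance 2 of $x_j$. Therefore $\int|v^n-W'|^2\le C\,\mathrm{TV}(W')\le C\Theta$. Since $W'=V_x(t_n)$ on $I$, the proof is complete. ∎

### 5.3 Uniform boundedness

**Theorem 5.3.** *Let Assumption 2.1 hold, let $b>-\frac12$ and $\beta>0$, and let $u^0,u^1$ be bounded. Then for all $\tau,h>0$ the solution of (1.2) satisfies*
$$
\sup_{n\ge0}\|u^n\|\le C\max\{\|u^0\|,\|u^1\|,\alpha\},
$$
*where $C$ depends only on $\kappa,b,\beta$.*

*Proof.* Let $L=\max\{\|u^0\|,\|u^1\|,\alpha\}$. We may assume $L>0$. Fix $N$, and let $M$ be the maximum of $L$ and of all $\|u^n\|$, $\|\bar u^n\|$ with $1\le n\le N$. By (3.2) we may assume that $M=1$ and $\eta=\delta$. It suffices to show that $L$ cannot be smaller than some constant $L_*(\kappa,b,\beta)>0$. We write $U(t_n)$ for $U^n$.

*Step 1: Lipschitz bounds at large scales.* Let $r\ge1$ be a multiple of $\tau$, and let $t$ be a grid time with $t_1+r\le t\le t_N$. We claim that
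$$
\mathrm{Lip}\big(S_rU(t-r)\big)\le CL+C\Big(\frac{\log(2+r)}r\Big)^{1/2}. \tag{5.3}
$$
Put $r_i=2^ir$, and let $i_*$ be the largest index with $t-r_{i_*}\ge t_1$. Define
$$
W_i=S_{r_i}U(t-r_i)\quad(0\le i\le i_*),\qquad W_{i_*+1}=S_{t-t_1}U^1 .
$$
By Theorem 5.1 and nonexpansiveness, $\|W_i-W_{i+1}\|\le\omega_i:=C\log(2+r_i)$. Moreover $W_i''\le1/r_i$. Comparing $W_i'$ with backward and forward difference quotients of length $y$ gives
$$
|W_i'|\le\mathrm{Lip}(W_{i+1})+\frac{2\omega_i}y+\frac y{2r_i}.
$$
Choose $y=2\sqrt{\omega_ir_i}$, sum over $i$, and use $\mathrm{Lip}(W_{i_*+1})\le\|\bar u^1\|\le CL$. This proves (5.3).

*Step 2: small local energy.* Let $\vartheta>0$. We show that if $L$ is small enough in terms of $\vartheta,\kappa,b,\beta$, then
$$
\int_I(u^n)^2\,dx\le\vartheta\qquad\text{for all }0\le n\le N\text{ and }|I|\le2. \tag{5.4}
$$
Let $r_0$ be large, let $r\in[r_0,r_0+1]$ be a multiple of $\tau$, and assume $L\le r^{-1/2}$.

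Suppose first that $t_n\ge t_1+2r$, and put $V(t)=S_{t-t_n+2r}U(t_n-2r)$. By Theorem 5.1,
$$
\|U^k-V(t_k)\|\le\varepsilon:=C\log r\qquad\text{for }t_n-2r\le t_k\le t_n .
$$
We may take $\varepsilon\ge1$. By (5.3), $V(t_n-r)$ is $\ell$-Lipschitz with $\ell=C(\varepsilon/r)^{1/2}$. We rescale by (3.2) with $M=1$ and this $\varepsilon$, which preserves (N). For large $r_0$, Theorem 5.2 applies with $T=r/\varepsilon$. In the original variables it gives
$$
\int_I(u^n)^2\,dx\le C\ell^2+C\varepsilon\Big(\ell+\frac1r\Big)\log r\le C\,\frac{(\log r)^{5/2}}{r^{1/2}} .
$$
We fix $r_0$ so large that this is at most $\vartheta$.

For the earlier levels we use the pointwise inequality (4.7) with $\varphi=0$ and $\mu=\nu=0$. In this case
$$
J_j^++J_j^-=Y_j-Y_{j-1},\qquad Y_j=q^+(\hat u_j)+q^-(\hat u_{j+1})=O(\hat u_j^2+\hat u_{j+1}^2).
$$
For any $y\in\mathbb R$, summation by parts shows that $X^k=h\sum_je^{-|x_j-y|}H(u)_j^k$ satisfies
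$$
X^k-X^{k-1}\le C\tau(X^k+X^{k-1}).
$$
Hence $X^n\le Ce^{Ct_n}L^2$. For small $L$ this gives (5.4) also when $t_n<t_1+2r$.

*Step 3: pointwise smallness.* Let $\varsigma\in(0,1)$. We claim that $\|\hat u^n\|\le\varsigma$ for $2\le n\le N$, provided that $\vartheta$ and $L$ are small enough in terms of $\varsigma,\kappa,b,\beta$.

Suppose that $|\hat u_j^n|>\varsigma$. By (5.4), $\int_I(\hat u^n)^2\le C\vartheta$ whenever $|I|\le 2$. In particular $h\varsigma^2\le C\vartheta$. For small $\vartheta$ this forces $h\le\delta/2\le\tau$. The scheme then gives
$$
|F_i^n-F_{i-1}^n|=\frac h\tau|\nabla\bar u_i^n|\le\frac{4h}\delta\qquad\text{for all }i.
$$
On the other hand, since $\alpha\le L$ is small,
$$
F_{j-1}^n+F_j^n=f^+(\hat u_{j-1}^n)+f(\hat u_j^n)+f^-(\hat u_{j+1}^n)\ge\frac{\varsigma^2}2-C\alpha\ge\frac{\varsigma^2}4 .
$$
So $F_i^n\ge\varsigma^2/16$ for at least $\delta\varsigma^2/(64h)$ consecutive indices $i$. As $|F_i^n|\le C(|\hat u_i^n|+|\hat u_{i+1}^n|)$, we get $\int_I(\hat u^n)^2\ge c\,\delta\varsigma^6$ on an interval of length at most 2. This is impossible for small $\vartheta$, and the claim follows.

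By Lemma 2.2(iii), we conclude that $\|u^n\|+\|\bar u^n\|\le C(L+\varsigma)$ for $1\le n\le N$. For small $\varsigma$ and $L$ this contradicts $M=1$. ∎

### 5.4 Convergence

Let $V_0$ be a primitive of $u_0$ and put $V(t)=S_tV_0$. Then $u(t)=V_x(t)$ is the entropy solution of (1.1).

**Assumption 5.4.** There is $L>0$, independent of $\tau$ and $h$, such that $\|u_0\|,\|u^0\|,\|u^1\|,\alpha\le L$, and such that $\bar u^1$ has a primitive $U^1$ with $\|U^1-V_0\|\le L\eta$.

**Theorem 5.5.** *Let Assumptions 2.1 and 5.4 hold, and let $b>-\frac12$ and $\beta>0$. There is $C=C(\kappa,b,\beta,L)$ such that for all $\tau,h>0$, all $n\ge1$ and all bounded intervals $I$,*
$$
\|U^n-V(t_n)\|\le C\eta\log\Big(2+\frac{t_n}\eta\Big),
$$
$$
\|u^n-u(t_n)\|_{L^2(I)}\le C\Big(1+\frac{|I|}{t_n}\Big)^{1/2}\eta^{1/2}\log\Big(2+\frac{t_n}\eta\Big).
$$

*Proof.* In this proof the constants may depend on $L$. By Theorem 5.3 there is a constant $M\ge L$ that bounds all $\|u^n\|$ and $\|\bar u^n\|$. The scaling (3.2) produces (N), for every $N$, whenever $\varepsilon\ge\varepsilon_0:=(M^2\tau+Mh)/\delta$. Note that $\varepsilon_0$ is comparable to $\eta$.

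Theorem 5.1 with $\varepsilon=\varepsilon_0$ and $m=1$ gives
$$
\|U^n-S_{t_n-t_1}U^1\|\le C\eta\log(2+t_n/\eta).
$$
Since $\|U^1-V(t_1)\|\le C\eta$, the first estimate follows.

Now fix $n$ and rescale with $\varepsilon=C'\eta\log(2+t_n/\eta)$. We take $C'$ so large that $\varepsilon\ge\varepsilon_0$ and $\|U^k-V(t_k)\|\le\varepsilon$ for $1\le k\le n$. Put $T=M^2t_n/\varepsilon$. If $T\ge8$, Theorem 5.2 with $\ell=1$ yields, in the original variables,
$$
\int_I|u^n-u(t_n)|^2\,dx\le C\varepsilon\Big(1+\frac{|I|}{t_n}\Big)\log T .
$$
If $T<8$, the integral is at most $C|I|\le C\varepsilon|I|/t_n$. In both cases the second estimate follows. ∎

### 5.5 Admissible starting values

Let $u^0$ consist of the cell averages of $u_0$, and let $u^1$ be obtained from it by one backward Euler step with the flux $F$. Lemma 3.1 gives $\|u^1\|\le\|u^0\|\le\|u_0\|$. The nodal values
$$
U_j^1=V_0(x_j)-(1+b)\,\tau F(u_j^1,u_{j+1}^1)
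$$
define a primitive of $\bar u^1=u^0+(1+b)(u^1-u^0)$ that lies within a constant multiple of $\eta$ of $V_0$. So Assumption 5.4 holds for all $\tau$ and $h$. It also holds for the choice $u^1=u^0$.

## 6 Two examples

### 6.1 A single shock: the exponent $1/2$ is optimal

Apply BDF2 with the Engquist–Osher flux to $f(p)=p^2/2$, with the starting values of Section 5.5. Let $u_0=2$ for $x<0$ and $u_0=1$ for $x>0$. The solution is a shock at $x=3t/2$.

By (1.2) and Theorem 5.3, $|F_j^n-F_{j-1}^n|\le Ch/\tau$ for $n\ge2$. So there is $c_0>0$ such that $F_j^n$ varies by at most $\frac12$ over the nodes in $I=[\frac32t_n-c_0\tau,\frac32t_n+c_0\tau]$.

The exact flux equals $2$ to the left of the shock and $\frac12$ to the right. On one half of $I$, therefore, $F_j^n$ differs from the exact flux by at least $\frac12$ at every node. Since $F$ is Lipschitz on bounded sets, we obtain for $h\le c_0\tau/8$ and every $n\ge2$
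$$
\|u^n-u(t_n)\|_{L^2(I)}\ge c\,\tau^{1/2}\ge c'\eta^{1/2}.
$$
Thus the exponent in (1.3) cannot be improved. We do not claim that the logarithm is necessary.

### 6.2 A nonconvex flux: convergence to a wrong solution

Schemes with numerical dispersion are known to produce nonclassical shocks for nonconvex fluxes [12]. For BDF2 this can be seen from an exact solution. Put
$$
m_r(p)=\frac{rp}{1+(r-1)p},\qquad f=\tfrac32m_r-\tfrac12m_{r^2}\ \text{ on }[0,1],\qquad r=\tfrac52 .
$$
Then $f(0)=0$, $f(1)=1$, $f'(0)=\frac58$, and
$$
f'(p)\ge\frac{3r-r^2}{2(1+(r-1)p)^2}>0\qquad\text{on }[0,1].
$$
Extend $f$ to a smooth increasing function on $\mathbb R$. Take the monotone upwind flux $F(p,p')=f(p)$ and $\tau=h$.

The sequence $p_i=r^i/(1+r^i)$ satisfies $m_r(p_i)=p_{i+1}$, so $f(p_i)=\frac32p_{i+1}-\frac12p_{i+2}$. It follows that
$$
\tfrac32p_i-2p_{i+1}+\tfrac12p_{i+2}+f(p_i)-f(p_{i-1})=0 .
$$
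Hence $u_j^n=p_{j-n}$ solves the BDF2 scheme exactly. Its starting values lie in $[0,1]$ and are within $O(h)$ of $u_0=\mathbf 1_{x>0}$ in $L^1$, so they have the accuracy required in Assumption 5.4.

As $h\to0$, the numerical solution converges to the weak solution $\mathbf 1_{x>t}$. Oleinik's condition for this upward jump requires $f(p)\ge p$ on $[0,1]$, and this fails because $f'(0)<1$. The limit is therefore not the entropy solution, and convexity cannot be dropped from Theorem 5.5.

## References

1. A. Andersson, R. Kruse: Mean-square convergence of the BDF2-Maruyama and backward Euler schemes for SDE satisfying a global monotonicity condition. BIT 57 (2017), 21–53.
2. S. N. Armstrong, C. K. Smart: Quantitative stochastic homogenization of convex integral functionals. Ann. Sci. Éc. Norm. Supér. 49 (2016), 423–481.
3. M. Avellaneda, F.-H. Lin: Compactness methods in the theory of homogenization. Comm. Pure Appl. Math. 40 (1987), 803–847.
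4. E. N. Barron, P. Cannarsa, R. Jensen, C. Sinestrari: Regularity of Hamilton–Jacobi equations when forward is backward. Indiana Univ. Math. J. 48 (1999), 385–409.
5. O. Bokanowski, A. Picarelli, C. Reisinger: Stability and convergence of second order backward differentiation schemes for parabolic Hamilton–Jacobi–Bellman equations. Numer. Math. 148 (2021), 187–222.
6. M. G. Crandall, A. Majda: Monotone difference approximations for scalar conservation laws. Math. Comp. 34 (1980), 1–21.
7. C. M. Dafermos: Hyperbolic Conservation Laws in Continuum Physics, 4th ed. Springer, 2016.
8. G. Dahlquist: G-stability is equivalent to A-stability. BIT 18 (1978), 384–401.
9. G. Dahlquist, W. Liniger, O. Nevanlinna: Stability of two-step methods for variable integration steps. SIAM J. Numer. Anal. 20 (1983), 1071–1085.
10. C. De Lellis, F. Otto, M. Westdickenberg: Minimal entropy conditions for Burgers equation. Quart. Appl. Math. 62 (2004), 687–700.
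11. E. Emmrich: Two-step BDF time discretisation of nonlinear evolution problems governed by monotone operators with strongly continuous perturbations. Comput. Methods Appl. Math. 9 (2009), 37–62.
12. B. T. Hayes, P. G. LeFloch: Nonclassical shocks and kinetic relations: finite difference schemes. SIAM J. Numer. Anal. 35 (1998), 2169–2194.
13. W. Hundsdorfer, S. J. Ruuth, R. J. Spiteri: Monotonicity-preserving linear multistep methods. SIAM J. Numer. Anal. 41 (2003), 605–623.
14. J. Jaffre, C. Johnson, A. Szepessy: Convergence of the discontinuous Galerkin finite element method for hyperbolic conservation laws. Math. Models Methods Appl. Sci. 5 (1995), 367–386.
15. A. Jüngel, J.-P. Milišić: Entropy dissipative one-leg multistep time approximations of nonlinear diffusive equations. arXiv:1311.7540.
16. N. N. Kuznetsov: Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. USSR Comput. Math. Math. Phys. 16 (1976), 105–119.
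17. X. Lamy, F. Otto: On the regularity of weak solutions to Burgers equation with finite entropy production. arXiv:1704.07633.
18. G. May, M. Zakerzadeh: On the convergence of space-time discontinuous Galerkin schemes for scalar conservation laws. arXiv:1506.01859.
19. E. Yu. Panov: Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy. Math. Notes 55 (1994), 517–525.
20. B. Engquist, S. Osher: One-sided difference approximations for nonlinear conservation laws. Math. Comp. 36 (1981), 321–351.
21. R. Sanders: On convergence of monotone finite difference schemes with variable spatial differencing. Math. Comp. 40 (1983), 91–106.
22. M. Sayyari, N. K. Yamaleev: Implicit BDF2 dual time-stepping positivity-preserving entropy-stable schemes for unsteady compressible viscous flows. arXiv:2608.20103.
23. M. N. Spijker: Contractivity in the numerical solution of initial value problems. Numer. Math. 42 (1983), 271–290.
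24. Y. Wei, C.-W. Shu: A class of high-order discontinuous-Galerkin methods satisfying infinitely many entropy conditions with provable error estimates and strong convergence for general nonlinear conservation laws. arXiv:2609.04687.
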